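\documentclass{scrartcl}
\usepackage{amssymb,amsmath,amsthm,mathtools,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\def\eps{{\varepsilon}}

\title{A short proof for compatible Hamilton cycles in graphs with large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dirac's theorem guarantees a Hamilton cycle in every $n$-vertex graph of minimum degree at least $n/2$. Behague, Di Braccio, Granet and Lo proved that minimum degree $\delta n$, with $\delta>1/2$, yields a Hamilton cycle avoiding any prescribed system of forbidden pairs of adjacent edges, as long as each edge is in at most $(\delta+\sqrt{2\delta-1}-o(1))n/4$ such pairs at each endpoint. We give a short proof of this theorem and of its counterpart for almost regular graphs. Its only external tools are the max-flow min-cut theorem and Azuma's inequality. A separate construction shows that the bound is asymptotically optimal for every $\delta\ge 5/9$.
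\end{abstract}

\section{Introduction}

\subsection{Background and results}

By a theorem of Dirac from 1952, a graph on $n\ge3$ vertices is Hamiltonian as soon as its minimum degree reaches $n/2$. One way to test the robustness of this conclusion is to restrict which edges may follow each other on the cycle. For instance, Bollob\'as and Erd\H{o}s~\cite{BE} conjectured that an edge-coloured $K_n$ has a properly coloured Hamilton cycle whenever each colour occurs fewer than $\lfloor n/2\rfloor$ times at each vertex. Lo~\cite{Lo} confirmed this asymptotically.

The general form of such a restriction is an \emph{incompatibility system} for a graph $G$, meaning a set $\mathcal F$ of pairs $\{uv,vw\}$ of adjacent edges. A subgraph is \emph{compatible} if it contains no pair from $\mathcal F$. The system is \emph{$\Delta$-bounded} if, for each ordered pair $(u,v)$ of adjacent vertices, at most $\Delta$ vertices $w$ satisfy $\{uv,vw\}\in\mathcal F$. Forbidding the adjacent pairs of equal colour recovers the properly coloured setting.

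Krivelevich, Lee and Sudakov~\cite{KLS} showed that large graphs with $\delta(G)\ge n/2$ have a compatible Hamilton cycle for every $10^{-16}n$-bounded system, thereby proving a conjecture of H\"aggkvist for large $n$. Under a slightly stronger degree condition, Behague, Di Braccio, Granet and Lo~\cite{BDGL} raised the constant to $1/8$. Their main theorem is as follows.

\begin{theorem}[{\cite[Theorem 1.6]{BDGL}}]\label{thm:main}
Fix $\rho>0$ and $\delta>1/2$, put
\[
\mu\coloneqq(1-\rho)\frac{\delta+\sqrt{2\delta-1}}{4},
\]
and let $n$ be sufficiently large. Then every $n$-vertex graph of minimum degree at least $\delta n$, equipped with any $\mu n$-bounded incompatibility system, has a compatible Hamilton cycle.
\end{theorem}

They also obtained a better bound when all degrees are nearly equal.

\begin{theorem}[{\cite[Theorem 1.7]{BDGL}}]\label{thm:reg}
Given $\rho,\eps>0$, let $\gamma>0$ be sufficiently small and $n$ sufficiently large. Suppose that $d\ge1/2+\eps$ and $\mu\coloneqq(1-\rho)d/2$. Then every $n$-vertex graph with all degrees between $(d-\gamma)n$ and $(d+\gamma)n$, equipped with any $\mu n$-bounded incompatibility system, has a compatible Hamilton cycle.
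\end{theorem}

The purpose of this paper is to give a simpler proof of these theorems. To our knowledge, the only earlier proof is the one in~\cite{BDGL}.

Theorem~\ref{thm:main} is shown in~\cite{BDGL} to be asymptotically optimal at $\delta=5/9$ and as $\delta\to1$. We also observe that it is optimal everywhere in between, which answers \cite[Question 8.1]{BDGL} in that range.

\begin{proposition}\label{prop:upper}
For every $5/9\le\delta<1$ and $\rho>0$, Theorem~\ref{thm:main} becomes false if $1-\rho$ is replaced by $1+\rho$.
\end{proposition}

\subsection{Paper outline and proof overview}

Proposition~\ref{prop:upper} is proved in Section~\ref{sec:upper} and is not used afterwards. Sections~\ref{sec:prelim}--\ref{sec:main} contain the proof of both theorems, and Section~\ref{sec:open} poses a question.

As in~\cite{BDGL}, we use the absorption method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. We build a short compatible cycle, cover the other vertices by few compatible paths, and insert these paths into the cycle. The main savings come from replacing the covering argument and the absorber.

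\emph{Covering.} The paths in~\cite{BDGL} are assembled from a two-level random partition, random matchings in alternate layers, and further matchings that must be compatible at both ends. We instead remove one random path at a time. Each vertex of this path is almost uniformly distributed in the uncovered set, so the relative degrees in that set are almost martingales. Hence the hypotheses persist and the step can be repeated.

Random walks were used to find long paths by Cuckler and Kahn~\cite{CK}. The idea of recomputing the walk after each path is removed appears in work of Glock, Gould, Joos, K\"uhn and Osthus~\cite{GGJKO}, and walks along regular systems of transitions were studied by Joos and K\"uhn~\cite{JK}. Those arguments rely on rapid mixing. We need no mixing estimate, because every walk starts afresh from its stationary distribution. The idea of regularising both the graph and the compatible pairs is taken from~\cite{BDGL}. Here a short lemma of Csaba~\cite{Csaba} does this in place of the factor theorems of~\cite{CKO}.

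\emph{Absorbing.} The absorber of~\cite{BDGL}, which draws on~\cite{LP}, contains two paths supplied by the connecting lemma, and a supersaturation argument is then used to count its copies. We keep its device of attaching one edge that is compatible with two alternatives, and combine it with the segment reversal familiar from proofs of Dirac's theorem. The result has eight vertices and is counted greedily, so supersaturation is not needed.

\emph{Connecting.} Here we follow the idea of \cite{BDGL,Lo} of growing a set of reachable directed edges. The analysis reduces to one degree count at a moment when this set has almost stopped growing.

\subsection{Notation}

Let $G$ be a graph with an incompatibility system $\mathcal F$. We write $N(v)$ and $d(v)$ for the neighbourhood and degree of $v$ in $G$. An \emph{arc} $uv$ is an ordered pair of adjacent vertices. It \emph{starts} at $u$ and \emph{ends} at $v$. A set of arcs is \emph{$r$-regular} if exactly $r$ of them start and exactly $r$ of them end at each vertex of the graph. Such a set may contain both $uv$ and $vu$.

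The set of vertices \emph{blocked} by an arc $uv$ is
\[
B(uv)\coloneqq\{u\}\cup\{w\in N(v):\{uv,vw\}\in\mathcal F\}.
\]
If $\mathcal F$ is $\mu n$-bounded, then for all $u,w\in N(v)$,
\begin{equation}\label{eq:B}
|B(uv)|\le\mu n+1\qquad\text{and}\qquad w\in B(uv)\iff u\in B(wv).
\end{equation}
A walk $v_1\dots v_k$ is \emph{compatible} if $v_{i+1}\notin B(v_{i-1}v_i)$ for all $1<i<k$. This property is preserved by reversal, and for paths it agrees with the earlier definition. Paths are regarded as sequences and may consist of a single vertex. A \emph{linear forest} is a union of vertex-disjoint paths.

We write $\alpha\ll\beta$ to mean that $\alpha>0$ is sufficiently small in terms of $\beta$. Asymptotic notation refers to $n\to\infty$, and logarithms are natural.

\section{An upper bound}\label{sec:upper}

The following construction combines the two obstructions in \cite[Section 2]{BDGL}: a small set joined to all vertices, and an orientation with sources.

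\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Put $s\coloneqq\sqrt{2\delta-1}\in[1/3,1)$, so that $\delta=(1+s^2)/2$ and $(\delta+s)/4=(1+s)^2/8$. As $\delta$ may first be increased slightly, it suffices to find examples with minimum degree $(\delta-o(1))n$ and a $((1+s)^2/8+o(1))n$-bounded system.

Split $n$ vertices into sets $X,Y,Z$ with $|Y|=\lfloor(1-s)n/2\rfloor$ and $|X|=|Y|+1$. Form an oriented graph $H$ on $X\cup Z$ by the following independent choices. Include each edge directed from $X$ to $Z$ with probability $(1+s)/2$. Include each edge inside $Z$ with probability $(1+s)(3s-1)/(4s)\in[0,1]$, and give it a uniformly random direction. With high probability, every vertex of $H$ has total degree $s(1+s)n/2+o(n)$, and every vertex of $Z$ has indegree
\[
\Big(\frac{1-s^2}{4}+\frac{(1+s)(3s-1)}{8}\Big)n+o(n)=\frac{(1+s)^2}{8}n+o(n).
\]
Obtain $G$ by ignoring the directions and joining each vertex of $Y$ to every other vertex, so that $\delta(G)\ge(\delta-o(1))n$. Forbid two edges if they point to the same vertex in $H$.

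Deleting $Y$ from a Hamilton cycle leaves at most $|Y|<|X|$ paths, so the cycle contains a path in $G-Y$ between two vertices of $X$. Its first and last edges both point inwards. Hence two consecutive edges point to the same vertex, and the cycle is not compatible.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{A probabilistic estimate}

We use Azuma's inequality in the form below. It follows from the usual one by subtracting the conditional expectations, which leaves martingale differences bounded by $2c$.

\begin{lemma}[{Azuma's inequality, see \cite[Theorem 2.25]{JLR}}]\label{lem:azuma}
Suppose that step $i$ of a random process determines a number $W_i\in[-c,c]$ whose expectation, given any outcome of the earlier steps, is at least $b$. Then for every $\lambda>0$,
\[
\mathbb P(W_1+\dots+W_m\le mb-\lambda)\le\exp\big(-\lambda^2/(8mc^2)\big).
\]
\end{lemma}

\subsection{Regular subgraphs}

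For $1/2\le\delta\le1$, let $f(\delta)\coloneqq(\delta+\sqrt{2\delta-1})/2$, and note that $1/4\le f(\delta)\le\delta$. Case (i) of the next lemma is due to Csaba~\cite{Csaba}. Case (ii) is only needed for Theorem~\ref{thm:reg}.

\begin{lemma}\label{lem:regular}
Let $1/2\le\delta\le1$, and let $H$ be a bipartite graph with both classes of size $n$ and $\delta(H)\ge\delta n$. For an integer $r\ge0$, the graph $H$ has an $r$-regular spanning subgraph if
\begin{itemize}
\item[\textup{(i)}] $r\le f(\delta)n$, or
\item[\textup{(ii)}] $\delta>1/2$, $\Delta(H)\le(\delta+\gamma)n$ and $r\le(\delta-4\gamma/(2\delta-1))n$.
\end{itemize}
\end{lemma}

\begin{proof}
Join a source to one class and a sink to the other by edges of capacity $r$, and give the edges of $H$ capacity $1$. By the integral max-flow min-cut theorem, it suffices to check that $e(X,Y)\ge r(|X|+|Y|-n)$ for all sets $X,Y$ in opposite classes.

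Write $|X|=xn$ and $|X|+|Y|-n=tn$. We may assume that $t>0$ and $|X|\le|Y|$, so $t\le x\le(1+t)/2$. Each vertex of $X$ has at least $(\delta+t-x)n$ neighbours in $Y$. By concavity in $x$,
\begin{equation}\label{eq:cut}
\frac{e(X,Y)}{n^2}\ge x(\delta+t-x)\ge\min\Big\{\delta t,\ \frac{2\delta t+t^2+(2\delta-1)}{4}\Big\}.
\end{equation}
Since $t^2+(2\delta-1)\ge2t\sqrt{2\delta-1}$, the minimum is at least $f(\delta)t$. This settles (i).

In case (ii), if $t\le(2\delta-1)/4$, then the minimum in \eqref{eq:cut} is $\delta t$, which is enough. Otherwise, $e(X,Y)\ge\delta n|X|-\Delta(H)(n-|Y|)\ge(\delta t-\gamma)n^2\ge rtn$.
\end{proof}

The arcs of a graph $G$ form a bipartite graph between two copies of $V(G)$, with the same degrees as $G$. So an $n$-vertex graph satisfying the degree conditions of Lemma~\ref{lem:regular} has an $r$-regular set of arcs.

\section{Finding a compatible linear forest}\label{sec:forest}

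Throughout this section, $G$ is an $n$-vertex graph with an incompatibility system. For vertex sets $Y$ and $U\ne\emptyset$, write $p_Y(U)\coloneqq|Y\cap U|/|U|$. Call $U$ \emph{regularisable} if, for some $r\ge|U|/5$, the graph $G[U]$ has an $r$-regular set of arcs and $|B(uv)\cap U|\le r/2$ for every arc $uv$ of $G$. We first show that such a set can be sampled almost without bias by a compatible path.

\begin{lemma}\label{lem:path}
Let $k\ge2$, and let $U$ be regularisable with $|U|\ge25k^3$. Then there is a random compatible $k$-vertex path $P$ in $G[U]$ such that $\big|\mathbb E|V(P)\cap Y|-kp_Y(U)\big|\le1$ for all $Y\subseteq V(G)$.
\end{lemma}

\begin{proof}
Let $R$ be the $r$-regular set of arcs given by the definition. For each $v\in U$, form a bipartite graph between the $r$ arcs $uv\in R$ and the $r$ arcs $vw\in R$, joining $uv$ to $vw$ if $uvw$ is compatible. Its minimum degree is at least $r/2$. By Lemma~\ref{lem:regular}(i), it has a $q$-regular spanning subgraph, where $q\coloneqq\lfloor r/4\rfloor\ge|U|/25$. Call $vw$ a \emph{successor} of $uv$ if they are joined in this subgraph. Then every arc of $R$ has exactly $q$ successors and is a successor of exactly $q$ arcs.

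Start at a uniformly random arc $v_1v_2\in R$ and repeatedly move to a uniformly random successor. This gives a compatible walk $v_1\dots v_k$. Each arc $v_iv_{i+1}$ is uniform in $R$, so each $v_i$ is uniform in $U$. Thus $|\{i:v_i\in Y\}|$ has expectation $kp_Y(U)$.

Each step revisits a vertex with probability at most $k/q$, so the walk fails to be a path with probability at most $k^2/q\le1/k$. Let $P$ be the walk conditioned on being a path. This conditioning changes the expectation of any $[0,k]$-valued variable by at most $1$.
\end{proof}

Let $\mathcal Y$ consist of all the sets $N(v)$ and $B(uv)$, so that $|\mathcal Y|\le n^2$. Call $U$ \emph{$\xi$-typical} if $\big|p_Y(U)-|Y|/n\big|\le\xi$ for every $Y\in\mathcal Y$. The next proof shows that the uncovered set stays typical as random paths are removed.

\begin{lemma}\label{lem:forest}
Let $1/n\ll\xi$, and suppose that every $\xi$-typical set of at least $n^{4/5}$ vertices is regularisable. Then, for every set $A$ of at most $n^{6/7}$ vertices, $G-A$ has a spanning compatible linear forest with at most $2n^{4/5}$ components.
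\end{lemma}

\begin{proof}
Let $k\coloneqq\lceil n^{1/4}\rceil$, $m\coloneqq\lfloor n^{3/4}\rfloor$ and $U_0\coloneqq V(G)\setminus A$. For $i=1,\dots,m$, proceed as follows. If $U_{i-1}$ is $\xi$-typical and $|U_{i-1}|\ge n^{4/5}$, sample a $k$-vertex path $P_i$ in $G[U_{i-1}]$ using Lemma~\ref{lem:path}, and set $U_i\coloneqq U_{i-1}\setminus V(P_i)$. Otherwise set $U_i\coloneqq U_{i-1}$.

Fix $Y\in\mathcal Y$ and let $W_i\coloneqq p_Y(U_i)-p_Y(U_{i-1})$. If step $i$ removes a path, then
\[
W_i=\frac{kp_Y(U_{i-1})-|V(P_i)\cap Y|}{|U_{i-1}|-k},
\]
and otherwise $W_i=0$. So $|W_i|\le k/(n^{4/5}-k)\le n^{-1/2}$. By Lemma~\ref{lem:path}, the expectation of $W_i$ given the earlier steps has absolute value at most $2n^{-4/5}$. Apply Lemma~\ref{lem:azuma} to $(W_i)$ and $(-W_i)$ with $\lambda=\xi/2$. With probability at least $1-2n^2\exp(-\xi^2n^{1/4}/32)>0$, every $Y\in\mathcal Y$ satisfies
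\[
\Big|p_Y(U_m)-\frac{|Y|}{n}\Big|\le\frac{|A|}{n}+\Big|\sum_{i=1}^mW_i\Big|\le n^{-1/7}+2mn^{-4/5}+\frac\xi2\le\xi.
\]

Fix such an outcome, so that $U_m$ is $\xi$-typical. If some step removed no path, then the set never changed again, and so $|U_m|<n^{4/5}$. If every step removed a path, then $|U_m|\le n-mk<n^{4/5}$ as well. The paths $P_i$ and the single vertices of $U_m$ form the required forest.
\end{proof}

\section{Connecting}\label{sec:connect}

In this section and the next, $1/n\ll\eps$ and $G$ is an $n$-vertex graph with a $\mu n$-bounded incompatibility system, where $\mu\ge0$ and
\begin{equation}\label{eq:degree}
\delta(G)\ge\big(\max\{1/2,\,2\mu\}+\eps\big)n.
\end{equation}
All estimates are uniform in $\mu$.

\begin{lemma}\label{lem:connect}
For any vertex-disjoint arcs $x'x$ and $yy'$, there is a compatible path $x'x\dots yy'$ on at most $3\log n$ vertices.
\end{lemma}

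\begin{proof}
Let $D_1$ be the set of arcs $uv$ for which $x'xuv$ is a compatible walk. Then $|D_1|\ge(\delta(G)-\mu n-1)^2\ge n^2/16$. Obtain $D_{i+1}$ from $D_i$ by adding each arc $vw$ such that $uvw$ is compatible for at least $\sqrt n$ arcs $uv\in D_i$. There are fewer than $n^2$ arcs, so some $t\le\log n$ satisfies $|D_{t+1}\setminus D_t|\le n^2/\lfloor\log n\rfloor$.

Let $a(v)$ count the arcs of $D_t$ ending at $v$, and let $b(v)$ count the arcs of $D_{t+1}$ starting at $v$. Then
\begin{equation}\label{eq:balance}
\sum_v\big(b(v)-a(v)\big)=|D_{t+1}\setminus D_t|=o(n^2).
\end{equation}
Put $X\coloneqq\{v:a(v)\ge\mu n+2\sqrt n\}$. By \eqref{eq:B}, every arc starting in $X$ belongs to $D_{t+1}$.

\begin{claim}
We have $|X|\ge(1+\eps)n/2$.
\end{claim}

\begin{proof}[Proof of claim]
Let $M\coloneqq\{v\notin X:a(v)\ge n^{2/3}\}$. For $v\in M$, counting the incompatible walks $uvw$ with $uv\in D_t$ and $vw\notin D_{t+1}$ gives
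\[
\big(d(v)-b(v)\big)\big(a(v)-\sqrt n\big)\le a(v)(\mu n+1).
\]
Hence $b(v)\ge d(v)-\mu n-o(n)\ge a(v)+\eps n/2$, using \eqref{eq:degree} and $v\notin X$. The summands in \eqref{eq:balance} are therefore at least $\eps n/2$ on $M$, at least $0$ on $X$, and at least $-n^{2/3}$ elsewhere. It follows that $|M|=o(n)$.

Consequently only $o(n^2)$ arcs of $D_t$, and hence of $D_{t+1}$, end outside $X$. As $|D_t|\ge n^2/16$, this forces $|X|\ge n/17$. Also, $D_{t+1}$ contains all arcs from $X$ to its complement, so $|X|(\delta(G)-|X|)\le o(n^2)$. Thus $|X|\ge\delta(G)-o(n)$.
\end{proof}

Define $D_i'$, $t'$ and $X'$ in the same way, starting from $y'y$, and let $S\coloneqq\{x,x',y,y'\}$. By the claim, we can choose $v\in(X\cap X')\setminus S$. Since $v\in X$, there is $u\notin S$ with $uv\in D_t$. Since $v\in X'$, we have $vu\in D'_{t'+1}$.

Now extend the path $uv$ backwards. Whenever its first arc lies in $D_{i+1}\setminus D_i$, there are at least $\sqrt n$ ways to prepend a vertex compatibly so that the new first arc lies in $D_i$. We choose a vertex outside $S$ and the current path. After at most $t-1$ steps, the first arc lies in $D_1$. Likewise, at most $t'$ steps at the other end bring the reverse of the last arc into $D_1'$. Attaching $x'x$ and $yy'$ gives a compatible path on at most $t+t'+5\le3\log n$ vertices.
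\end{proof}

\section{Absorbing lemma}\label{sec:absorb}

We continue to assume \eqref{eq:degree}. The aim of this section is the following statement.

\begin{lemma}\label{lem:absorb}
There is a set $A$ of at most $n^{6/7}$ vertices with the following property. If $G-A$ has a spanning compatible linear forest with at most $2n^{4/5}$ components, then $G$ has a compatible Hamilton cycle.
\end{lemma}

\subsection{Absorbing structures}

A \emph{switch} is a tuple $(a',a,b,b',c',c,d,d')$ of distinct vertices such that $a'abb'$, $c'cdd'$ and $b'bdd'$ are compatible paths. It \emph{accepts} a compatible path $Q$ if $a'aQcc'$ is a compatible walk. We do not ask the switch to avoid $Q$. Hence acceptance depends only on the first and last arcs of $Q$, or on its only vertex.

Suppose that a compatible cycle contains a segment $a'abb'\dots c'cdd'$, and that this switch accepts a path $Q$ disjoint from the cycle. Then we can insert $Q$ by the replacement
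\begin{equation}\label{eq:switch}
a'a\;bb'\dots c'c\;dd'\quad\longmapsto\quad a'a\;Q\;cc'\dots b'b\;dd',
\end{equation}
which reverses the part from $b$ to $c$ (see Figure~\ref{fig:switch}). The new segment is compatible and has the same first and last arcs as the old one. So the new cycle is compatible.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[thick] (0,0)--(1,0) (2,0)--(3,0) (5,0)--(6,0) (7,0)--(8,0);
\draw[thick,dotted] (3,0)--(5,0);
\draw[dashed] (1,0)--(2,0) (6,0)--(7,0);
\draw[thick] (1,0) to[bend left=45] node[above]{$Q$} (6,0);
\draw[thick] (2,0) to[bend right=45] (7,0);
\foreach \x/\name in {0/{a'},1/a,5/{c'},6/c}
  {\fill (\x,0) circle (2pt); \node[below] at (\x,0) {$\name$};}
\foreach \x/\name in {2/b,3/{b'},7/d,8/{d'}}
  {\fill (\x,0) circle (2pt); \node[above] at (\x,0) {$\name$};}
\end{tikzpicture}
\caption{A switch trades the edges $ab$ and $cd$ for the path $aQc$ and the edge $bd$.}
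\label{fig:switch}
\end{figure}

\begin{lemma}\label{lem:count}
Let $Q$ be a compatible path and let $S$ be a set of at most $\eps n/4$ vertices. Then at least $(\eps n/2)^8$ switches avoid $S$ and accept $Q$.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be the first and last vertices of $Q$, possibly equal. Choose $a$ so that $aQ$ is a compatible walk, and then $c$ so that $aQc$ is a compatible walk. Next choose any $b\in N(a)$ and any $d\in N(b)\cap N(c)$. Finally choose
\begin{align*}
a'&\in N(a)\setminus(B(xa)\cup B(ba)), & b'&\in N(b)\setminus(B(ab)\cup B(db)),\\
c'&\in N(c)\setminus(B(yc)\cup B(dc)), & d'&\in N(d)\setminus(B(cd)\cup B(bd)).
\end{align*}
By \eqref{eq:B} and \eqref{eq:degree}, each of the eight choices has at least $\eps n-2$ candidates. At least $\eps n/2$ of them avoid $S$ and the earlier choices. Every tuple obtained in this way is a switch accepting $Q$.
\end{proof}

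\subsection{Proof of Lemma~\ref{lem:absorb}}

\begin{proof}
Let $m\coloneqq\lceil n^{5/6}\rceil$ and $\beta\coloneqq(\eps/2)^8$. Choose $m$ switches in turn, each uniformly among those vertex-disjoint from the earlier ones. By Lemma~\ref{lem:count}, this is possible, and each choice accepts a given compatible path $Q$ with conditional probability at least $\beta$. By Lemma~\ref{lem:azuma}, the probability that at most $\beta m/2$ of them accept $Q$ is at most $\exp(-\beta^2m/32)$. Only the ends of $Q$ matter, so a union bound over at most $n^4+n$ cases applies. We may thus fix the switches so that every compatible path is accepted by at least $\beta m/2\ge2n^{4/5}$ of them.

Let $P_{2j-1}$ and $P_{2j}$ be the paths $a'abb'$ and $c'cdd'$ of the $j$th switch, and put $P_{2m+1}\coloneqq P_1$. For $i=1,\dots,2m$, join the last arc of $P_i$ to the first arc of $P_{i+1}$ using Lemma~\ref{lem:connect}. Each time, apply that lemma after deleting all other vertices of the switches and of the earlier connections. At most $8m+6m\log n\le n^{6/7}$ vertices are ever used, so the remaining graph always satisfies \eqref{eq:degree} with $\eps/2$ in place of $\eps$ and $\mu$ rescaled to its order. We obtain a compatible cycle in which the $m$ switches span disjoint segments $a'abb'\dots c'cdd'$. Let $A$ be its vertex set.

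Given a forest as in the statement, greedily assign to its components distinct switches that accept them. Performing \eqref{eq:switch} for each component gives a compatible Hamilton cycle.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

By Lemmas~\ref{lem:forest} and~\ref{lem:absorb}, it suffices to check \eqref{eq:degree} and that large typical sets are regularisable. We may assume that $\rho<1$. Note that, by \eqref{eq:B}, a $\xi$-typical set $U$ satisfies
\begin{equation}\label{eq:typical}
|B(uv)\cap U|\le(\mu+\xi)|U|+1\qquad\text{for every arc }uv.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\delta<1$. As $2\mu<f(\delta)$ and $f$ is continuous, there is $0<\eps<\delta-1/2$ with $f(\delta-\eps)\ge2\mu+3\eps$. Since $f(\delta-\eps)\le\delta$, condition \eqref{eq:degree} holds.

Let $U$ be $\eps$-typical with $|U|\ge n^{4/5}$. Then $\delta(G[U])\ge(\delta-\eps)|U|$, so Lemma~\ref{lem:regular}(i) gives an $r$-regular set of arcs in $G[U]$ with $r\coloneqq\lfloor f(\delta-\eps)|U|\rfloor$. We have $r\ge|U|/5$ and $r/2\ge(\mu+\eps)|U|+1$. By \eqref{eq:typical}, $U$ is regularisable.
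\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $1/n\ll\gamma\ll\rho,\eps$. As $d-2\mu\ge\rho/2$, condition \eqref{eq:degree} holds with $\gamma$ in place of $\eps$.

Let $U$ be $\gamma$-typical with $|U|\ge n^{4/5}$. All degrees in $G[U]$ lie between $(d-2\gamma)|U|$ and $(d+2\gamma)|U|$. Apply Lemma~\ref{lem:regular}(ii) with $d-2\gamma$ and $4\gamma$ in place of $\delta$ and $\gamma$. Since $2\gamma+16\gamma/\eps\le\rho/4$, it gives an $r$-regular set of arcs in $G[U]$ with $r\coloneqq\lfloor(d-\rho/4)|U|\rfloor$. We have $r\ge|U|/5$ and $r/2\ge(\mu+\gamma)|U|+1$. By \eqref{eq:typical}, $U$ is regularisable.
\end{proof}

\section{Open problems}\label{sec:open}

After Proposition~\ref{prop:upper}, the constant in Theorem~\ref{thm:main} can only be improved when $\delta<5/9$. By \cite[Proposition 1.5]{BDGL}, it cannot exceed $\delta-1/3$.

\begin{question}
For $1/2<\delta<5/9$, does Theorem~\ref{thm:main} hold with $\mu=(1-\rho)(\delta-1/3)$?
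\end{question}

Condition \eqref{eq:degree} holds in this range, and the proof of Lemma~\ref{lem:forest} uses regularity only through Lemma~\ref{lem:path}. A positive answer would therefore follow from a suitable replacement for that one lemma.

\end{document}
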